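\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\pO}{{\partial\Omega}}
\newcommand{\eps}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\pp}{\mathfrak p}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Sharp boundary bounds for Neumann eigenfunctions]
{Sharp bounds for boundary values of Neumann eigenfunctions with the unregularized spectral weight}
\author{Claude}
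\date{Autonomous unpublished manuscript}

\begin{abstract}
Barnett, Hassell and Tacy asked whether the boundary values of normalized Neumann eigenfunctions of eigenvalue $h^{-2}$, weighted by $(1-h^2\Delta_\pO)_+^{1/2}$, have $L^2$ norm comparable to $1$. They proved this for a regularized weight. We remove the regularization and find the constants: on any smooth bounded domain in $\RR^n$ the squared norm lies between $2/R$ and $2/\rho$, up to $O(h^{1/3})$, where $R$ is the circumradius and $\rho$ is the interior rolling radius. At low frequency the norm can vanish.

The main step is an exterior mass estimate. With the weight $(1-h^2\Delta_\pO)_-^{1/2}$ the norm is $O(h^{1/6})$, with no condition on the curvature of the boundary, and this exponent is sharp.

On a compact manifold we bound the weighted norm over any part of the boundary by long-time averages of the momentum that billiard trajectories transfer to it. If geodesics have only finite order contact with the boundary, these bounds are optimal for spectral clusters, and geometric control is necessary and sufficient for the lower bound. We also obtain an eigenvalue inclusion bound with an explicit leading constant.
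\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega$ be a smooth bounded domain in $\RR^n$, $n\ge2$, or more generally a compact Riemannian manifold with smooth boundary. Let $\Delta\ge0$ be the Laplacian with Neumann domain
$\cD=\{u\in H^2(\Omega): d_nu=0\}$, where $d_n$ is the inward normal derivative, and let $u_j$ be an orthonormal basis of eigenfunctions, with eigenvalues $E_j$. We write $\|\cdot\|$ and $\|\cdot\|_\partial$ for the norms in $L^2(\Omega)$ and $L^2(\pO)$, and put
\[
P=1-h^2\Delta_\pO,\qquad P_\pm=\max(\pm P,0).
\]
These operators always act on boundary values.

The identity $\|P_+^{1/2}u_j\|_\partial^2=2$, $h=E_j^{-1/2}$, holds on the unit disc. It led Barnett, Hassell and Tacy \cite[Section 1.2]{BHT} to ask whether
\begin{equation}\label{question}
c\le\|P_+^{1/2}u_j\|_\partial\le C,\qquad h=E_j^{-1/2},
\end{equation}
on every smooth bounded domain. Their main theorem is \eqref{question} with $P_+^{1/2}$ replaced by $G_h(P)$, where $G_h(\sigma)$ is comparable to $\max(\sigma_+^{1/2},h^{1/3})$. Since $h^{1/3}\|u_j\|_\partial$ can be of order one, this leaves the lower bound in \eqref{question} open.

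\subsection{Heuristic discussion}
The function
\[
\pp=|u|^2-h^2|\nabla_\pO u|^2
\]
can be thought of as the pressure that a wave $u$ exerts on the boundary. Rellich identities compute its integrals, and
\begin{equation}\label{pressure}
\int_\pO\pp=\|P_+^{1/2}u\|_\partial^2-\|P_-^{1/2}u\|_\partial^2 .
\end{equation}
A billiard ball can only push on a wall. For a Neumann wave, however, $\pp$ has no sign, and the question is whether the last term in \eqref{pressure} is negligible.

Near a glancing direction the normal profile of $u$ is modelled by $h^2v''+(\sigma+\kappa r)v=0$, $v'(0)=0$. Here $r$ is the distance to the boundary, $\sigma$ is the spectral parameter of $P$, and $\kappa$ is a curvature. If $\kappa<0$ (convex case), waves can cling to the boundary, but only with $\sigma>0$. If $\kappa>0$ (concave case), negative $\sigma$ does occur, but the wave leaves quickly, and one encounter contributes about $(h\kappa)^{1/3}$ to $\|P_-^{1/2}u\|_\partial^2$. When $\kappa$ changes sign there may be many encounters. For a smooth boundary those with $\kappa\sim\delta$ should number $O(\delta^{-1/4})$, so that the total is still $O(h^{1/3})$.

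\subsection{Main results}
For $\Omega\subset\RR^n$, let $R$ be the radius of the smallest ball containing $\Omega$. Let $\rho$ be the largest number such that every point of $\pO$ is touched by a ball of radius $\rho$ contained in $\Omega$.

\begin{theo}\label{main}
Let $\Omega\subset\RR^n$ be a smooth bounded domain. There is a constant $C$ such that, for $0<h\le1$ and $|\sqrt{E_j}-h^{-1}|\le1$,
\[
\frac2R-Ch^{1/3}\le\|P_+^{1/2}u_j\|_\partial^2\le\frac2\rho+Ch^{1/3}.
\]
In particular, \eqref{question} holds for all but finitely many $j$.
\end{theo}

\begin{remark}
For a ball $R=\rho$, so neither constant can be improved. The exceptional $j$ cannot be avoided: Section~\ref{sec:ex} gives a nonconstant eigenfunction with $P_+^{1/2}u_j=0$.
\end{remark}

The theorem rests on the following estimate. For $u\in\cD$ and $0<h\le1$ set
\[
N_h(u)=\|u\|+h^{-1}\|(h^2\Delta-1)u\|.
\]

\begin{theo}[Exterior mass]\label{ext}
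On any compact Riemannian manifold with smooth boundary,
\[
\|P_-^{1/2}u\|_\partial\le Ch^{1/6}N_h(u),\qquad u\in\cD .
\]
The exponent $1/6$ is attained by a sequence of eigenfunctions of an annulus.
\end{theo}

Next we localize on the boundary and allow a general metric. Let $\nu$ be the outward unit normal. A \emph{trajectory} is a unit speed Lipschitz curve $\gamma$ in $\overline\Omega$ whose velocity is locally of bounded variation and satisfies
\begin{equation}\label{traj}
\nabla_t\dot\gamma=-\nu\,m ,
\end{equation}
where $m\ge0$ is a measure on $\{t:\gamma(t)\in\pO\}$. Thus $m$ is the momentum transferred to the boundary, by reflection or by gliding. A trajectory is \emph{complete} if it is defined on $\RR$. For real $\zeta\in C^\infty(\pO)$ put
\[
\beta^-=\liminf_{T\to\infty}\inf_\gamma\frac2T\int_{(0,T)}\zeta(\gamma)^2dm,\qquad
\beta^+=\limsup_{T\to\infty}\sup_\gamma\frac2T\int_{(0,T)}\zeta(\gamma)^2dm,
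\]
where $\gamma$ runs over trajectories defined on $[0,T]$. Let $\mathcal C(h,\eps)$ be the span of the $u_j$ with $|\sqrt{E_j}-h^{-1}|\le\eps$. With $u$ running over the unit vectors of this space, put
\[
\Lambda^-=\lim_{\eps\to0}\liminf_{h\to0}\inf_u\|P_+^{1/2}(\zeta u)\|_\partial^2,\qquad
\Lambda^+=\lim_{\eps\to0}\limsup_{h\to0}\sup_u\|P_+^{1/2}(\zeta u)\|_\partial^2 .
\]

\begin{theo}\label{dyn}
On any compact Riemannian manifold with smooth boundary,
$\beta^-\le\Lambda^-\le\Lambda^+\le\beta^+$. If no geodesic has infinite order contact with $\pO$, then $\Lambda^\pm=\beta^\pm$.
\end{theo}

\begin{cor}[Geometric control]\label{gcc}
Suppose that $\int\zeta(\gamma)^2dm>0$ for every complete trajectory. Then $c\le\|P_+^{1/2}(\zeta u_j)\|_\partial\le C$ for all large $j$, with $h=E_j^{-1/2}$, and the same holds for normalized clusters of small fixed width. If no geodesic has infinite order contact with $\pO$, the condition is also necessary for the lower bound on clusters.
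\end{cor}

For $\zeta=1$ the condition says that $\overline\Omega$ contains no complete geodesic. Sufficiency of geometric control, with the regularized weight, was anticipated but not proved in \cite[Section 6]{BHT}.

Finally we turn to inclusion bounds. Let $E=h^{-2}\ge1$ and $0<\eps\le1$. For nonzero $u\in C^\infty(\overline\Omega)$ solving $(\Delta-E)u=0$, with no boundary condition, define the tension
\[
t[u]=\frac{\|W(P)^{-1}d_nu\|_\partial}{\|u\|},\qquad
W(\sigma)=\big(\sigma_++\eps h^{2/3}+\eps h^{-1/3}\sigma_-\big)^{1/2}.
\]

\begin{theo}\label{incl}
Let $\Omega\subset\RR^n$ be a smooth bounded domain, let $d$ be the distance from $E$ to the Neumann spectrum, and let $\vartheta=\eps+h^{1/3}+hd$. Then $\vartheta\le C$, and for every such $u$
\[
\Big(\frac2R-C\vartheta\Big)\inf_{u'}t[u']^2\le d^2\le\Big(\frac2\rho+C\vartheta\Big)t[u]^2 ,
\]
where $C$ depends only on $\Omega$.
\end{theo}

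\begin{remark}
The inclusion bound of \cite{BHT} uses $G_h$ in place of $W$ and has an unspecified constant. For $\eps=1$ we have $W\ge cG_h$ everywhere and $W\ge cE^{1/4}G_h$ for $\sigma\le-1$. So the upper bound above contains theirs, and gains a factor $E^{1/4}$ on the part of the residual $d_nu$ at high boundary frequencies.
\end{remark}

\begin{remark}
We do not compute the constants $C$ in the error terms, and we do not treat nonsmooth boundaries. We do not know whether $\Lambda^\pm=\beta^\pm$ in the presence of infinite order contact.
\end{remark}

\subsection{Analytic techniques}\label{sec:tools}
Apart from elliptic regularity and standard facts on Airy and Bessel functions, we use the following.
\begin{itemize}
\item \emph{Symbol calculus} \cite[Chapters 4, 14]{Zw}, \cite[Section 3]{DG}. For $ch^{4/11}\le\delta\le C$, let $S_\delta$ consist of functions on $T^*\pO$ supported in a fixed compact set, with $|\partial^\alpha a|\le C_\alpha\delta^{-|\alpha|}$. As $4/11<1/2$, the usual semiclassical calculus applies. Thus $\|\Op(a)\|\le C\sup|a|+o(1)$, and products and adjoints are given by their symbols up to $O(h\delta^{-2})$. Composition with $\Op(b)$ changes $\Op(a)$ by $O(h^\infty)$ if $b=1$ near $\supp a$. If $Q$ is a semiclassical differential operator with principal symbol $q$, then
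\[
Q\Op(a)=\Op(qa)+O(h\delta^{-1}),\quad \tfrac ih[Q,\Op(a)]=\Op(\{q,a\})+O(h\delta^{-2}).
\]
The remainders map $L^2$ to every semiclassical Sobolev space $H^k_h$.

\item \emph{The superposition principle} \cite[Theorem 8.2.1]{AGS}. Let $\varrho$ be a finite positive measure on $\RR^N$ and $b$ a bounded Borel vector field with $\Div(b\varrho)=0$. For each $L>0$ there is a positive measure on the integral curves $c:[0,L]\to\RR^N$ of $b$ under which every $c(s)$ has distribution $\varrho$.

\item \emph{Billiards}, used only for the converse statements above. Almost every unit vector generates a \emph{regular} trajectory: a complete one that meets $\pO$ only transversally, at a discrete set of times \cite[Chapter 6]{CFS}. Without infinite order contact, a generalized bicharacteristic is determined by any one of its points \cite{MS}, \cite[Section 24.3]{Ho}. For each regular $\gamma$, Gaussian beams \cite{Ra} give solutions $w_k$ of the Neumann wave equation whose data tend weakly to zero in $H^1\times L^2$, and such that $\int_\Omega a(\nabla w_k,\nabla\bar w_k)\to a(\dot\gamma,\dot\gamma)$ at each time when $\gamma\notin\pO$, for every continuous symmetric $2$-tensor $a$.
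\end{itemize}

\subsection{Related eigenfunction literature}
For Dirichlet eigenfunctions, two-sided bounds on the normal derivative are in \cite{BLR,HT}, and sharp inclusion bounds are in \cite{BH}. In the Neumann case, Tataru \cite{Ta} proved that $h^{1/3}\|u\|_\partial$ and $\|P_\pm^{1/2}u\|_\partial$ are $O(1)$. For strictly concave boundaries he obtained $\|u\|_\partial=O(h^{-1/6})$, which is the origin of the exponent in Theorem~\ref{ext}.

The closest result to Theorem~\ref{ext} is in \cite[Section 5]{BHT}. There the part of $\|P_-^{1/2}u\|_\partial^2$ coming from $P\le-M^2h^{2/3}$ is shown to be $O(M^{-1})$ for $h<h_0(M)$, and Airy-type decay in $M$ is conjectured. By Theorem~\ref{ext} this quantity tends to zero with $h$ for every $M$, even $M=0$. For interior hypersurfaces see \cite{CHT,Ga}, and for planar domains with corners see \cite{CT}.

The transport equation of Section~\ref{sec:dyn} goes back to G\'erard and Leichtnam \cite{GL}; see also \cite{HZ,Bu}. Burq, Dehman and Le Rousseau \cite{BDL} showed that its solutions are supported on unions of generalized bicharacteristics, and asked for a superposition principle at the boundary. We obtain one in our setting by filling in each reflection with a segment. Extremal averages along billiard trajectories also govern damped and transmission problems \cite{Ga2}. The decomposition in Section~\ref{sec:ext} is in the spirit of Fefferman and Phong \cite{FP}, and the count of encounters is akin to the bound on the variation of roots of smooth functions in \cite{CJS}.

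\subsection{Plan of this paper}
Section~\ref{sec:basic} gives a short proof of the known $O(1)$ bounds. Section~\ref{sec:model} treats a model problem with curvature of fixed sign, and Section~\ref{sec:ext} deduces the estimate of Theorem~\ref{ext}. Theorems~\ref{main}, \ref{dyn} and \ref{incl} are proved in Sections~\ref{sec:bounds}, \ref{sec:dyn} and \ref{sec:incl}. The two examples are in Section~\ref{sec:ex}.

Throughout, $\varphi\in C_c^\infty((-2,2))$ is even, $0\le\varphi\le1$, and $\varphi=1$ on $[-1,1]$. By density we may assume that $u\in\cD$ is smooth.

\section{The $h^{-1/3}$ bound and a Rellich identity}\label{sec:basic}

For a smooth real vector field $X$ on $\overline\Omega$ let
$Q_X(u)=2\Re\int_\Omega\ang{\nabla_{\nabla u}X,\nabla\bar u}$.

\begin{lem}\label{rellich}
Let $u\in\cD$, $(h^2\Delta-1)u=hf$ and $N=N_h(u)$. Then
\[
\Big|\int_\pO(X\cdot\nu)\,\pp-h^2Q_X(u)\Big|\le C\|X\|_{C^0}\|f\|N+Ch\|X\|_{C^2}N^2 .
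\]
\end{lem}

\begin{proof}
Let $e=h^2|\nabla u|^2-|u|^2$. The divergence theorem for $2h^2\Re(X\bar u\,\nabla u)-eX$ gives
\[
\int_\pO(X\cdot\nu)\pp=h^2Q_X(u)-2h\Re\int_\Omega fX\bar u-\int_\Omega e\Div X .
\]
By Green's formula the last integral is $\Re\int_\Omega\bar u\,(hf\Div X-h^2\nabla u\cdot\nabla\Div X)$. Also
\begin{equation}\label{grad}
\|h\nabla u\|^2=\|u\|^2+h\Re\ang{f,u}.
\end{equation}
The lemma follows.
\end{proof}

In Fermi coordinates $(r,y)\in[0,2r_0]\times\pO$ the metric is $dr^2+k_r$. Extend $k_r$ smoothly to all $r\ge0$. Let $P(r)$ be the self-adjoint operator on the fixed space $L^2(\pO)$ with quadratic form $\int_\pO(|\phi|^2-h^2|d\phi|^2_{k_r})$. Then $P(0)=P$, and $\Delta$ differs from $-\partial_r^2+h^{-2}(1-P(r))$ by a first order operator. Suppose $N_h(u)\le1$. By elliptic regularity $\|u\|_{H^2_h}\le C$, so $v=\varphi(r/r_0)u$ satisfies
\begin{equation}\label{collar}
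h^2v''+P(r)v=hf,\qquad v'(0)=0,\qquad\|v\|_{H^2_h}+\|f\|\le C,
\end{equation}
with a new $f$. Primes denote $r$-derivatives, and norms are now taken over $\RR_+\times\pO$. In particular
\begin{equation}\label{frozen}
h^2v''+Pv=hf-rq,\qquad\|q\|\le C .
\end{equation}

\begin{lem}\label{ode}
Let $Z$ be a self-adjoint operator on a Hilbert space $(\cH,|\cdot|)$, and let $v\in H^2((0,1);\operatorname{Dom}Z)$ with $v'(0)=0$. Then, with an absolute constant,
\[
|Z_-^{1/2}v(0)|+|1_{[-1,1]}(Z)v(0)|\le C\big(\|v\|_{L^2(0,1)}+\|v''+Zv\|_{L^2(0,1)}\big).
\]
\end{lem}

\begin{proof}
By the spectral theorem we may take $Z$ to be a number. For $|Z|\le1$ use Sobolev embedding. For $Z=-m^2$, $m\ge0$, integrate $v''-m^2v$ against $\varphi(2s)e^{-ms}$ and integrate by parts twice. The boundary term is $-mv(0)$, and the terms containing derivatives of $\varphi$ are $O((1+m)e^{-m/2}\|v\|)$.
\end{proof}

\begin{prop}\label{basic}
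For $u\in\cD$ and $0<\sigma\le1$,
\begin{gather}
h^{1/3}\|u\|_\partial+\|P_+^{1/2}u\|_\partial+\|P_-^{1/2}u\|_\partial\le CN_h(u),\label{tataru}\\
\|1_{(-\infty,-\sigma]}(P)P_-^{1/2}u\|^2_\partial\le Ch\sigma^{-3/2}N_h(u)^2.\label{far}
\end{gather}
\end{prop}

\begin{proof}
Let $N_h(u)=1$. Put $r=h^{2/3}s$ and $Z=h^{-2/3}P$ in \eqref{frozen}. Lemma~\ref{ode} bounds $\|P_-^{1/2}u\|_\partial$ and $h^{1/3}\|1_{|P|\le h^{2/3}}u\|_\partial$. Lemma~\ref{rellich} with $X\cdot\nu=1$, together with \eqref{pressure}, then bounds $\|P_+^{1/2}u\|_\partial$. This proves \eqref{tataru}.

Denote by a subscript $m$ the component along an eigenfunction of $P$ with eigenvalue $-m^2<0$. Integrating \eqref{frozen} against $e^{-mr/h}$ gives
$-hm\,v_m(0)=\int_0^\infty e^{-mr/h}(hf_m-rq_m)\,dr$. Hence
\[
m^2|v_m(0)|^2\le Chm^{-1}\|f_m\|^2+Chm^{-3}\|q_m\|^2 .
\]
Summing over $m^2\ge\sigma$ gives \eqref{far}.
\end{proof}

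\section{The model problem}\label{sec:model}

In this section $Z$ is self-adjoint on a Hilbert space $\cH$, with norm $|\cdot|$ and inner product $(\cdot,\cdot)$. The symbols $\|\cdot\|$ and $\ang{\cdot,\cdot}$ refer to $L^2(ds;\cH)$.

\begin{prop}\label{model}
There are absolute constants $\eta_0\in(0,1/4]$ and $C$ with the following property. Let $0<\eps\le1$ and $I=[0,\eps^{-2}]$. Let $V(s)$, $s\in I$, be a $C^2$ family of bounded self-adjoint operators, which with their derivatives preserve $\operatorname{Dom}Z$, and let $V(0)=0$. Suppose that on $I$ either
\begin{itemize}
\item[(i)] $\|V'+1\|\le\eta_0$ and $\|[Z,V']\|\le\eps$, or
\item[(ii)] $\|V'-1\|\le\eta_0$ and $\|V''\|\le\eps$.
\end{itemize}
If $v\in H^2(I;\operatorname{Dom}Z)$ solves $v''+(Z+V)v=g$ with $v'(0)=0$, then
\[
|Z_-^{1/2}v(0)|^2\le C\eps\cN^2,\qquad\cN=\|v\|+\eps^{-1}\|g\| .
\]
\end{prop}

By Lemma~\ref{ode} we may assume that $\eps$ is smaller than any given absolute constant.

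\begin{proof}[Proof in the convex case \textup{(i)}]
Choose $z_0>0$ with $\|w'\|^2+\frac14\|s^{1/2}w\|^2\ge2z_0\|w\|^2$ for all $w\in H^1(\RR_+)$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[z_0,\infty)$. Fourier inversion gives $\|[V,\chi(Z)]\|\le C\|[Z,V]\|\le C\eps s$. The function $v_1=\chi(Z)v$ solves
\[
v_1''+(Z+V)v_1=g_1:=\chi(Z)g+[V,\chi(Z)]v .
\]
Let $\phi=\varphi(2\eps s)$ and $w=\phi v_1$. Pairing the equation with $\phi^2v_1$ gives
\[
\|w'\|^2-\ang{(Z+V)w,w}=\|\phi'v_1\|^2-\Re\ang{\phi g_1,w}.
\]
The left side is at least $z_0\|w\|^2+\frac14\|s^{1/2}w\|^2$. As $s\le1/\eps$ on $\supp\phi$, the right side is at most
\[
C\eps^2\|v\|^2+\|g\|\|w\|+C\eps^{1/2}\|v\|\|s^{1/2}w\| .
\]
Thus $\|w\|^2\le C\eps\cN^2$. Now apply Lemma~\ref{ode} to $v_1$, which equals $w$ on $[0,1]$, and note that $Z_-^{1/2}v_1=Z_-^{1/2}v$.
\end{proof}

\begin{proof}[Proof in the concave case \textup{(ii)}]
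Extend $V$ affinely to $\RR_+$ and put $K=V'$. Let $\phi=\varphi(2\eps^2s)$ and $y=\phi v$. Then $y''+(Z+V)y=G$ on $\RR_+$, where $G=\phi g+2(\phi'v)'-\phi''v$. Consequently, for $\Phi\in H^1(\RR_+;\cH)$,
\begin{equation}\label{G}
|\ang{G,\Phi}|\le C\eps\cN\big(\|\Phi\|+\eps\|\Phi'\|_{L^2(1,\infty)}\big).
\end{equation}
Let $R_\mu=(\mu^2-\partial_s^2)^{-1}$ with the Neumann condition. For $\mu\ge1$ set
\[
w_\mu=R_\mu y,\qquad a_\mu=\mu^2w_\mu(0)=\mu\int_0^\infty e^{-\mu s}y\,ds .
\]
With a large absolute constant $\mu_0<1/\eps$, chosen in Step 2, define
$\|y\|_*^2=\mu_0^4\|w_{\mu_0}\|^2+\mu_0^2\|w_{\mu_0}'\|^2$. Since $y=\mu_0^2w_{\mu_0}-w_{\mu_0}''$, we have
\begin{equation}\label{dual}
|\ang{y,\Phi}|\le\|y\|_*\big(\|\Phi\|+\mu_0^{-1}\|\Phi'\|\big).
\end{equation}

\emph{Step 1: a positive commutator.} We claim that
\begin{equation}\label{escape}
(1-\eta_0)\|y\|_*^2\le\sup_{\mu\ge\mu_0}|Z_-^{1/2}a_\mu|^2+C\mu_0\eps\cN^2 .
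\end{equation}
Write $w=w_\mu$. Using $y=\mu^2w-w''$, $y'(0)=w'(0)=0$ and $V(0)=0$, integration by parts gives
\begin{gather*}
2\Re\ang{y'',w'}=-|y(0)-a_\mu|^2,\qquad 2\Re\ang{Zy,w'}=-\mu^{-2}(Za_\mu,a_\mu),\\
2\Re\ang{Vy,w'}=-Q_\mu,\qquad\text{where }Q_\mu=\mu^2\ang{Kw,w}-\ang{Kw',w'} .
\end{gather*}
Therefore
\begin{equation}\label{Qmu}
Q_\mu\le-2\Re\ang{G,w_\mu'}+\mu^{-2}|Z_-^{1/2}a_\mu|^2 .
\end{equation}

Let $J(\mu)=\mu\Re\ang{Kw_\mu,y}$. Since $\|K'\|\le\eps$, integration by parts gives
\begin{align*}
\ang{Kw,y}&=\mu^2\ang{Kw,w}+\ang{Kw',w'}+O(\eps\mu^{-3}\|y\|^2),\\
\ang{KR_\mu w,y}&=\ang{Kw,w}+O(\eps\mu^{-5}\|y\|^2).
\end{align*}
As $\partial_\mu w=-2\mu R_\mu w$, it follows that $J'(\mu)=-Q_\mu+O(\eps\mu^{-3}\|y\|^2)$. Moreover
\[
J(\mu_0)\ge(1-\eta_0)\mu_0^{-1}\|y\|_*^2-C\eps\|y\|^2,\qquad|J(1/\eps)|\le2\eps\|y\|^2 .
\]

Integrate \eqref{Qmu} over $\mu_0\le\mu\le1/\eps$. Up to sign, the sine transform of $\Phi=\int w_\mu'\,d\mu$ is the cosine transform of $y$ multiplied by
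\[
\int_{\mu_0}^{1/\eps}\frac{\xi\,d\mu}{\mu^2+\xi^2}\le\min\Big(\frac\pi2,\frac1{\eps\xi}\Big).
\]
So $\|\Phi\|+\eps\|\Phi'\|\le C\|y\|$, and $|\ang{G,\Phi}|\le C\eps\cN^2$ by \eqref{G}. This proves \eqref{escape}.

\emph{Step 2: the boundary value.} Let $e$ be a unit vector in the range of $1_{[-L,0]}(Z)$, with $L$ arbitrary. Given scalar functions $\phi_m(s)$, $m\ge0$, set $\Phi(s)=\phi_{\sqrt{-Z}}(s)e$. By the spectral theorem, any $L^2(ds)$ bound on $\phi_m$ that is uniform in $m$ passes to $\Phi$. Green's formula reads
\begin{equation}\label{test}
(y(0),\Phi'(0))+\ang{y,\Phi''+Z\Phi+V\Phi}=\ang{G,\Phi}.
\end{equation}

We first choose $\phi_m$ so that $\phi_m'(0)=m$ and $\psi_m=\phi_m''+(s-m^2)\phi_m$ is small. For $m\ge M$ take $\phi_m=-e^{-ms}$; then $\|\psi_m\|\le M^{-3/2}$. For $m<M$ take
\[
\phi_m(s)=m\,\varphi(s/S)\frac{\mathcal A(s-m^2)}{\mathcal A'(-m^2)},\qquad
\mathcal A(x)=\mathrm{Ai}(-x)+i\,\mathrm{Bi}(-x).
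\]
Here $\mathcal A''+x\mathcal A=0$, and $\mathcal A'$ has no real zeros because the Wronskian of $\mathrm{Ai}$ and $\mathrm{Bi}$ is nonzero. For $x\ge1$ we have $|\mathcal A|\le C$ and $|\mathcal A'|\le Cx^{1/4}$. Hence $\|\psi_m\|\le C_MS^{-1/4}$ for large $S$.

Fix $M$, and then $S$, so that $\|\psi_m\|\le1/10$ for all $m$. The $L^2$ norms of $\phi_m$, $s\phi_m$, $s\phi_m'$, $\psi_m'$ and $1_{s>1}\phi_m'$ are then bounded by an absolute constant. In particular $\|(V-s)\Phi\|_{H^1}\le C\eta_0$. Take the supremum over $e$ in \eqref{test}, using \eqref{G} and \eqref{dual}. For $\mu_0$ large and $\eta_0$ small we get
\begin{equation}\label{bv}
|Z_-^{1/2}y(0)|\le\big(\tfrac1{10}+C\mu_0^{-1}+C\eta_0\big)\|y\|_*+C\eps\cN\le\tfrac14\|y\|_*+C\eps\cN .
\end{equation}

Next, for $\mu\ge\mu_0$, choose instead
\[
\phi_m=\frac{m\mu\,e^{-\mu s}}{\mu^2-m^2}\quad(m\le\mu/2),\qquad
\phi_m=\frac{\mu}{\mu+m}\,\frac{me^{-\mu s}-\mu e^{-ms}}{\mu-m}\quad(m>\mu/2),
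\]
with the limiting value at $m=\mu$. In both cases
\[
\phi_m''-m^2\phi_m=m\mu e^{-\mu s},\qquad|\phi_m'(0)|\le\tfrac43m,\qquad|\phi_m|+\mu^{-1}|\phi_m'|\le Ce^{-\mu s/4}.
\]
Thus $\ang{y,\Phi''+Z\Phi}=(Z_-^{1/2}a_\mu,e)$, while $\|V\Phi\|\le C\mu^{-3/2}$ and $\|(V\Phi)'\|\le C\mu^{-1/2}$. By \eqref{test} and \eqref{bv}, enlarging $\mu_0$ if necessary,
\[
|Z_-^{1/2}a_\mu|\le\tfrac43|Z_-^{1/2}y(0)|+C\mu_0^{-3/2}\|y\|_*+C\eps\cN\le\tfrac12\|y\|_*+C\eps\cN .
\]
Substituting in \eqref{escape} gives $\|y\|_*^2\le C\eps\cN^2$. Since $y(0)=v(0)$, \eqref{bv} finishes the proof.
\end{proof}

\section{Exterior mass estimate}\label{sec:ext}

We now prove the estimate in Theorem~\ref{ext}. Let $N_h(u)\le1$ and let $v$ be as in \eqref{collar}. By \eqref{tataru} we may assume that $h$ is small. Let $p(r)$ be the principal symbol of $P(r)$, and set
\[
p=p(0)=1-|\xi'|^2,\qquad\kappa=\kappa_0=\partial_rp(0),\qquad\kappa_k=H_p^k\kappa .
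\]

\subsection{Decomposition of phase space}
Fix a power of two $\delta_1\ge1$ with $|\kappa|\le\delta_1$ on $\{|p|\le1\}$, and let $\delta_0=h^{4/11}/4$. For each power of two $\delta\le\delta_1$ define
\begin{gather*}
\tau=\delta^{1/4},\qquad\lambda_\delta=h^{-1/3}\delta^{2/3},\qquad
\omega_\delta=\Big(\tau^{-12}+\sum_{k=1}^3(\kappa_k/\delta)^{12/k}\Big)^{1/12},\\
\psi_\delta=\varphi(\kappa/\delta)\,\varphi(\omega_\delta/\lambda_\delta).
\end{gather*}
Here $1/\lambda_\delta$ is the duration of a grazing encounter at curvature $\delta$, and $1/\omega_\delta$ is the time over which $\kappa$ changes by $\delta$, capped at $\tau$.

We have $\psi_{\delta_1}=1$ on $\{|p|\le1\}$. For $\delta\le\delta_0$ we have $\tau^{-1}\ge2\lambda_\delta$, so $\psi_\delta=0$. Hence
\begin{equation}\label{partition}
a=\sum_{\delta_0<\delta\le\delta_1}\varphi(p/\delta)(\psi_\delta-\psi_{\delta/2})
\quad\text{equals $1$ on }\{|p|\le\delta_0\}.
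\end{equation}
Note that $\omega_\delta\le\omega_{\delta/2}\le2\omega_\delta$ and $\lambda_\delta/2\le\lambda_{\delta/2}\le\lambda_\delta$. So on the support of the $\delta$ term,
\begin{equation}\label{dichotomy}
|\kappa|\le2\delta,\quad\omega_\delta\le2\lambda_\delta,\quad\text{and either }|\kappa|\ge\delta/2\text{ or }\omega_\delta\ge\lambda_\delta/4 .
\end{equation}

Split this term by a dyadic partition of unity in $\omega_\delta$, and by a partition of unity in $\kappa/\delta$ with supports of length $\eta$. The small constant $\eta$ is chosen below. We call the nonzero symbols $\chi$ so obtained \emph{pieces} at level $\delta$. On the support of a piece $\omega/2\le\omega_\delta\le2\omega$, where $\omega$ is a power of two with
\begin{equation}\label{omega}
(2\tau)^{-1}\le\omega\le\min(4\lambda_\delta,C\delta^{-1}).
\end{equation}
There are $O(1+|\log\delta|)$ pieces at level $\delta$. For each piece fix a value $\bar\kappa$ taken by $\kappa$ on its support.

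Each piece has the form $F(p/\delta,x_0,\dots,x_3)$, where $x_k=\kappa_k/(\delta\omega^k)$ and $F$ lies in a bounded subset of $C_c^\infty(\RR^5)$. Slightly enlarging the support of $F$ gives a symbol $\tilde\chi$ of the same form, with $0\le\tilde\chi\le1$ and $\tilde\chi=1$ near $\supp\chi$, such that
\begin{equation}\label{support}
|\kappa-\bar\kappa|\le2\eta\delta\quad\text{and}\quad\omega/3\le\omega_\delta\le3\omega\qquad\text{on }\supp\tilde\chi .
\end{equation}
We have $H_px_k=\omega x_{k+1}$, and $x_4=\kappa_4/(\delta\omega^4)$ is bounded by \eqref{omega}. Also $\tau^3/\delta=\tau^{-1}\le2\omega$. Therefore
\begin{equation}\label{classes}
\chi,\tilde\chi\in S_\delta,\qquad\{p(r),\chi\},\ \{p(r),\tilde\chi\}\in\omega S_\delta\quad\text{for }r\le2\tau^3 .
\end{equation}
All bounds are uniform over the pieces.

\begin{lem}\label{time}
During a time interval of length $\tau$, an integral curve of $H_p$ spends time at most $C/\omega$ in $\supp\tilde\chi$.
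\end{lem}

\begin{proof}
This is trivial if $\omega\tau$ is bounded, so suppose that it is large. Let $Q(t)$ be the cubic Taylor polynomial of $\kappa$ along the curve. Then $|\kappa_k-Q^{(k)}|\le C\tau^{4-k}=C\delta\tau^{-k}$ for $0\le k\le3$. By \eqref{support}, whenever the curve is in $\supp\tilde\chi$ we have $|Q|\le C\delta$ and $|Q^{(k)}|\ge c\delta\omega^k$ for some $k\in\{1,2,3\}$. The second inequality defines a bounded number of intervals. On each of them, the elementary sublevel set estimate shows that $\{|Q|\le C\delta\}$ has measure at most $C(\delta/\delta\omega^k)^{1/k}=C/\omega$.
\end{proof}

\subsection{The mass of a piece}
We first restrict to a thin collar.

\begin{lem}\label{local}
For each level $\delta$ there is a function $v_\delta$, supported in $r\le2\tau^3$, with
\[
h^2v_\delta''+P(r)v_\delta=hf_\delta,\qquad v_\delta'(0)=0,\qquad\|v_\delta\|+\tau\|f_\delta\|\le C,
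\]
and $\Op(\chi)v_\delta(0)=\Op(\chi)v(0)+O(h^\infty)$ for all pieces at that level.
\end{lem}

\begin{proof}
Let $\psi=\varphi(p/4\delta)\varphi(\kappa/(4\delta_1\tau))\in S_\delta$, which equals $1$ near the support of each such piece. For $r\le4\tau^3$ we have $\{p(r),\psi\}\in\tau^{-1}S_\delta$. Since $p(r)=p+r\kappa+O(r^2)$, we also have $p(r)\psi\in\delta S_\delta$. So $v_1=\Op(\psi)v$ solves $h^2v_1''+P(r)v_1=hf_1$, with $\|f_1\|\le C/\tau$ and $\|P(r)v_1\|\le C\delta$ on $r\le4\tau^3$.

Pairing with $\varphi(r/2\tau^3)^2v_1$ gives
\[
\|hv_1'\|^2_{L^2(r\le2\tau^3)}\le C(\delta+h\tau^{-1}+h^2\tau^{-6})\le C\tau^4,
\]
because $h\le C\tau^{11}$. Take $v_\delta=\varphi(r/\tau^3)v_1$. The cutoff adds to the source a term of norm $O(\tau^{-3}\tau^2+h\tau^{-6})=O(\tau^{-1})$.
\end{proof}

\begin{lem}\label{mass}
For each piece, $w=\Op(\chi)v_\delta$ solves $h^2w''+P(r)w=hf_\chi$, with
\[
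\|w\|^2+\omega^{-2}\|f_\chi\|^2\le\frac C{\omega\tau}.
\]
\end{lem}

\begin{proof}
Let $b=\int_0^\tau(1-t/\tau)\,\tilde\chi^2\circ e^{tH_p}\,dt$. Then
$H_pb=-\tilde\chi^2+\tau^{-1}\int_0^\tau\tilde\chi^2\circ e^{tH_p}dt$. By Lemma~\ref{time}, applied also to the derivatives of the integrands, $b\in\omega^{-1}S_\delta$ and
\[
\{p(r),b\}+\tilde\chi^2\in(\omega\tau)^{-1}S_\delta\qquad\text{for }r\le2\tau^3 .
\]
The operator $\Op(b)$ commutes with $\partial_r^2$ and preserves the Neumann condition. Hence
\[
h^{-1}|\ang{[P(r),\Op(b)]v_\delta,v_\delta}|\le2\|\Op(b)\|\|f_\delta\|\|v_\delta\|\le C(\omega\tau)^{-1}.
\]
It follows that $\|\Op(\tilde\chi)v_\delta\|^2\le C(\omega\tau)^{-1}+Ch\delta^{-2}$. The last term can be dropped, since $h\delta^{-2}\omega\tau\le4h^{2/3}\delta^{-13/12}\le Ch^{3/11}$.

Finally $f_\chi=\Op(\chi)f_\delta+h^{-1}[P(r),\Op(\chi)]v_\delta$. By \eqref{classes},
\[
\|w\|\le C\|\Op(\tilde\chi)v_\delta\|+O(h^\infty),\qquad
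\|f_\chi\|\le C\tau^{-1}+C\omega\|\Op(\tilde\chi)v_\delta\| .
\]
As $\omega\tau\ge1/2$, the lemma follows.
\end{proof}

\subsection{The boundary value of a piece}

\begin{lem}\label{piece}
For each piece at level $\delta$, $\ \|P_-^{1/2}\Op(\chi)v(0)\|_\partial^2\le Ch^{1/3}\delta^{1/12}$.
\end{lem}

\begin{proof}
Let $\Theta=\Op(\tilde\chi)$ and
\[
U(r)=\bar\kappa r+\Theta^*\big(P(r)-P-\bar\kappa r\big)\Theta .
\]
These operators are bounded and self-adjoint. With $w$ from Lemma~\ref{mass},
$h^2w''+(P+U)w=hf_\chi+O(h^\infty)$.

Suppose that $r\le C\delta$. By \eqref{support} and \eqref{classes},
\begin{gather*}
\|(P'(r)-\bar\kappa)\Theta\|\le C_1\eta\delta+Cr+o(\delta),\\
\|[P,\Theta]\|\le Ch\omega,\qquad\|[P,P'(r)]\Theta\|\le Ch\delta\omega,
\end{gather*}
where $C_1$ is independent of $\eta$. For the last bound we used $|\kappa_1|\le C\delta\omega$ on $\supp\tilde\chi$. By the Leibniz rule,
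\begin{equation}\label{U}
\|U'-\bar\kappa\|\le C_2\eta\delta+Cr+o(\delta),\qquad\|U''\|\le C,\qquad\|[P,U']\|\le Ch\delta\omega,
\end{equation}
with $C_2$ independent of $\eta$. Fix $\eta<1/4$ so that $C_2\eta\le\eta_0/4$.

Rescale by
\[
\theta^3=h\max(|\bar\kappa|,\delta/2),\quad r=\frac h\theta s,\quad Z=\theta^{-2}P,\quad V(s)=\theta^{-2}U(r).
\]
Then $\theta^3/h\sim\delta$, $\ \theta^2/h\sim\lambda_\delta$ and $h/\theta\sim\delta\lambda_\delta^{-2}$. The equation becomes $w_{ss}+(Z+V)w=g$, with $g=h\theta^{-2}f_\chi+O(h^\infty)$. Let $\eps=A\omega/\lambda_\delta$, where $A\ge8$ is a large constant. We claim that
\begin{equation}\label{scaled}
\|Z_-^{1/2}w(0)\|_\partial^2\le C\eps\big(\|w\|^2_{L^2(ds)}+\eps^{-2}\|g\|^2_{L^2(ds)}\big).
\end{equation}

If $\eps\ge1$, then $\eps\le4A$ by \eqref{omega}. On $0\le s\le1$ we have $r\le C\delta$, so $\|V\|\le C$, and Lemma~\ref{ode} gives \eqref{scaled}.

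If $\eps<1$, then $\omega_\delta<\lambda_\delta/4$ on $\supp\chi$, so $|\bar\kappa|\ge\delta/2$ by \eqref{dichotomy}. Thus $V_s=U'/|\bar\kappa|$. On $0\le s\le\eps^{-2}$ we have $r\le C\delta(A\omega)^{-2}\le C\delta A^{-2}$. For $A$ large and $h$ small, \eqref{U} then gives
\[
\|V_s-\operatorname{sgn}\bar\kappa\|\le\eta_0,\qquad\|V_{ss}\|\le C\lambda_\delta^{-2}\le\eps,\qquad\|[Z,V_s]\|\le C\omega/\lambda_\delta\le\eps .
\]
So \eqref{scaled} follows from Proposition~\ref{model}.

Undoing the scaling and using Lemma~\ref{mass},
\[
\|P_-^{1/2}w(0)\|_\partial^2\le C\frac{\theta^3}h\,\eps\,\frac1{\omega\tau}\le C\frac\delta{\lambda_\delta\tau}=Ch^{1/3}\delta^{1/12}.
\]
By Lemma~\ref{local}, $w(0)=\Op(\chi)v(0)+O(h^\infty)$.
\end{proof}

\begin{proof}[Proof of the estimate in Theorem~\ref{ext}]
Let $\sigma=h^{4/9}$. By \eqref{far}, the spectral region $P\le-\sigma$ contributes $O(h^{1/3})$ to $\|P_-^{1/2}v(0)\|_\partial^2$. Let $\Pi=1_{[-\sigma,0]}(P)$. The symbol $a$ in \eqref{partition} is a sum of $O(|\log h|)$ elements of $S_{\delta_0}$, and $|p|\ge\delta_0$ on the support of $1-a$. So for each $k$ the elliptic parametrix construction gives
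\[
1-\Op(a)=P^kA_k+O(h^\infty),\qquad\|A_k\|\le C_k\delta_0^{-k}|\log h| .
\]
Since $\sigma/\delta_0=4h^{8/99}$, this implies $\Pi(1-\Op(a))=O(h^\infty)$. By the triangle inequality and Lemma~\ref{piece},
\[
\|\Pi P_-^{1/2}v(0)\|_\partial\le Ch^{1/6}\sum_{\delta\le\delta_1}(1+|\log\delta|)\,\delta^{1/24}+O(h^\infty)\le Ch^{1/6}.\qedhere
\]
\end{proof}

\section{Upper and lower bounds}\label{sec:bounds}

The exterior mass estimate makes the pressure almost nonnegative.

\begin{lem}\label{positive}
Let $\zeta\in C^\infty(\pO)$ be real, possibly depending on $h$, with $\|\zeta\|_{C^1}+h^{1/6}\|\zeta\|_{C^2}\le C$. Then for $u\in\cD$
\[
\|P_+^{1/2}(\zeta u)\|_\partial^2=\int_\pO\zeta^2\pp+O\big(h^{1/3}N_h(u)^2\big).
\]
\end{lem}

\begin{proof}
The function $\tilde u=\varphi(r/r_0)\zeta(y)u$ belongs to $\cD$, and $N_h(\tilde u)\le CN_h(u)$. So Theorem~\ref{ext} applies to $\zeta u$. Integration by parts on $\pO$ gives
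\[
\ang{P\zeta u,\zeta u}_\partial=\int_\pO\zeta^2\pp-h^2\int_\pO\zeta(\Delta_\pO\zeta)|u|^2 .
\]
The last term is $O(h^{7/6}N_h(u)^2)$ by \eqref{tataru}.
\end{proof}

\begin{prop}\label{quasi}
Let $\Omega\subset\RR^n$, $u\in\cD$, $(h^2\Delta-1)u=hf$ and $N=N_h(u)$. With $\mathcal E=\|f\|N+h^{1/3}N^2$,
\[
\frac2R\|u\|^2-C\mathcal E\le\|P_+^{1/2}u\|_\partial^2\le\frac2\rho\|u\|^2+C\mathcal E .
\]
\end{prop}

\begin{proof}
By \eqref{tataru} we may take $h$ small. By \eqref{pressure} and Theorem~\ref{ext} it suffices to prove the bounds for $\int_\pO\pp$.

For the lower bound, place the origin at the centre of the circumscribed ball, so that $R-x\cdot\nu\ge0$ on $\pO$. A nonnegative smooth function $a$ on a closed manifold satisfies $|\nabla a|^2\le Ca$. Hence $\zeta=(R-x\cdot\nu+h^{1/3})^{1/2}$ is admissible in Lemma~\ref{positive}, and $\int\zeta^2\pp\ge-C\mathcal E$. Lemma~\ref{rellich} with $X=x$, and \eqref{grad}, give $\int(x\cdot\nu)\pp=2\|u\|^2+O(\mathcal E)$. Adding the two gives $(R+h^{1/3})\int\pp\ge2\|u\|^2-C\mathcal E$.

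For the upper bound, let $\Omega_\rho=\{x\in\Omega:\dist(x,\pO)\ge\rho\}$ and
\[
\phi(x)=\frac1{2\rho}\dist(x,\Omega_\rho)^2 .
\]
The function $\phi-|x|^2/2\rho$ is an infimum of affine functions, so $\nabla^2\phi\le1/\rho$ in the sense of distributions. By the definition of $\rho$, near $\pO$ we have $\phi=(\rho-r)^2/2\rho$, where $r$ is the signed distance to $\pO$, positive inside. So $\phi$ is smooth there, and $\nabla\phi=\nu$ on $\pO$.

Let $\phi_h$ be the mollification of $\phi$ at scale $h^{1/3}$. Let $\chi$ be a fixed cutoff, equal to $1$ near $\pO$ and supported where $\phi$ is smooth. The field $X=\nabla(\phi_h+\chi(\phi-\phi_h))$ satisfies
\[
X\cdot\nu=1,\qquad\nabla X\le\rho^{-1}+Ch^{1/3},\qquad\|X\|_{C^0}\le C,\qquad\|X\|_{C^2}\le Ch^{-2/3}.
\]
Lemma~\ref{rellich} and \eqref{grad} give $\int\pp\le2\rho^{-1}\|u\|^2+C\mathcal E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
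We may assume that $j$ is large. For $h=h_j:=E_j^{-1/2}$ apply Proposition~\ref{quasi} with $f=0$. If $|h^{-1}-h_j^{-1}|\le1$, the functions $(1-h^2\ell)_+$ and $(1-h_j^2\ell)_+$ differ by $O(h)$, uniformly in $\ell\ge0$. By \eqref{tataru} this changes $\|P_+^{1/2}u_j\|_\partial^2$ by $O(h^{1/3})$.
\end{proof}

\section{Billiard averages and geometric control}\label{sec:dyn}

Fix $\zeta$ and a vector field $X$ with $X\cdot\nu=\zeta^2$. Identify vectors with covectors and let $q(x,\xi)=2\ang{\nabla_\xi X,\xi}$. For unit vectors $u\in\mathcal C(h,\eps)$, $\eps\le1$, Lemmas~\ref{rellich} and \ref{positive} give
\begin{equation}\label{quantum}
\|P_+^{1/2}(\zeta u)\|_\partial^2=h^2Q_X(u)+O(\eps+h^{1/3}).
\end{equation}
Differentiating $\ang{X,\dot\gamma}$ along a trajectory gives the classical counterpart
\begin{equation}\label{classical}
2\int_{(0,T)}\zeta(\gamma)^2dm=\int_0^Tq(\gamma,\dot\gamma)\,dt+O(1).
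\end{equation}
The case $\zeta=1$ shows that $m$ is locally uniformly bounded. By Helly's theorem, any sequence of trajectories has a subsequence converging to a trajectory, with $\dot\gamma$ converging almost everywhere and $m$ converging weakly.

\subsection{The transport equation}
Embed $\overline\Omega$ in a closed manifold $\tilde\Omega$, with geodesic vector field $\cX$ on $T^*\tilde\Omega$. Consider a sequence of unit vectors $u\in\mathcal C(h,\eps)$ with $h,\eps\to0$. They are bounded in every $H_h^k(\Omega)$. The function $f=h^{-1}(h^2\Delta-1)u$ is also a cluster, with $N_h(f)\to0$. Pass to a subsequence for which the extensions of $u$ by zero have a semiclassical measure $\mu$.

Let $A$ be a first order semiclassical differential operator, or $A=\sum_{k\le2}A_k(hD_r)^k$ with tangential pseudodifferential coefficients supported in the collar. Extension by zero commutes with $A$, when applied to $u$, up to an error $O(h^{1/2}\|u\|_\partial)=O(h^{1/6})$ in $H_h^{-2}$. The extension of $Au$ is bounded in $H_h^{1/4}$, so no mass escapes to infinite frequency. It follows that $\mu$ is a probability measure on the unit cosphere bundle over $\overline\Omega$, and that
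\begin{equation}\label{limit}
\ang{Au,Bu}\to\int a\bar b\,d\mu
\end{equation}
for any two such operators with principal symbols $a,b$. In particular $h^2Q_X(u)\to\int q\,d\mu$.

\begin{lem}\label{transport}
There is a finite positive measure $\tilde\varpi$ on $\{r=0,\ |\xi|\le1\}$ such that
\begin{equation}\label{divfree}
\int\cX a\,d\mu+\int\partial_{\xi_r}a\,d\tilde\varpi=0,\qquad a\in C^\infty(T^*\tilde\Omega).
\end{equation}
\end{lem}

\begin{proof}
For $a$ supported away from $\pO$ this is the usual invariance of $\mu$. Next let $a=a_0+a_1\xi_r$, with $a_k(r,y,\xi')$ compactly supported in the collar, and let $A=A_0+A_1hD_r$ quantize $a$. At the boundary $u_r=0$ and $h^2u_{rr}=-Pu-hf$. Green's formula and \eqref{tataru} therefore give
\[
\tfrac ih\ang{[h^2\Delta,A]u,u}=-\ang{A_1Pu,u}_\partial+o(1).
\]
By \eqref{limit} the left side tends to $2\int\cX a\,d\mu$. Thus $\frac12\lim\ang{A_1Pu,u}_\partial$ exists and defines a distribution $\varpi$ on $T^*\pO$, evaluated at $a_1|_{r=0}$. It is supported in $\{p\ge0\}$, because a test function supported in $\{p<0\}$ has an extension vanishing near $\supp\mu$.

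If $a_1|_{r=0}=b^2$ with $b\in C_c^\infty$ real, and $B=\Op(b)$, then
\[
\ang{A_1Pu,u}_\partial=\ang{PBu,Bu}_\partial+O(h\|u\|_\partial^2).
\]
The right side has real part at least $-Ch^{1/3}$, by Theorem~\ref{ext} applied to $\varphi(r/r_0)Bu$. Every nonnegative test function is a limit of such squares, so $\varpi$ is a positive measure.

Let $\tilde\varpi$ be obtained by spreading the mass of $\varpi$ at $(y,\xi')$ uniformly over the segment $|\xi_r|\le\sqrt{p(y,\xi')}$. Then \eqref{divfree} holds for $a=a_0+a_1\xi_r$. Both integrals vanish on smooth multiples of $|\xi|^2-1=\xi_r^2-p(r)$. So \eqref{divfree} holds for polynomials in $\xi_r$, and these are dense in $C^1$ on compact sets.
\end{proof}

\subsection{Proof of Theorem~\ref{dyn} and Corollary~\ref{gcc}}

\begin{proof}[The inequalities]
Let $\varrho=\mu+\tilde\varpi$ and write $\mu=\alpha\varrho$. We may take $\alpha$ Borel, with $0\le\alpha\le1$, $\alpha=1$ over the interior of $\Omega$, and $\alpha=0$ where $|\xi|\ne1$ over $\pO$. By Lemma~\ref{transport}, the field $b=\alpha\cX+(1-\alpha)\partial_{\xi_r}$ satisfies $\Div(b\varrho)=0$. Embed phase space in $\RR^N$ and apply the superposition principle on $[0,L]$.

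Almost every curve $c=(x,\xi)$ stays in $\supp\varrho$ and satisfies $\dot x=\alpha\xi$ and $\nabla_s\xi=-(1-\alpha)\nu$. Put $t(s)=\int_0^s\alpha(c)$. Then $x(s)=\gamma(t(s))$, where $\gamma$ is a trajectory on $[0,t(L)]$; its measure $m$ is the image of $(1-\alpha)ds$. By \eqref{classical} and the definition of $\beta^+$, for each $\eta>0$
\[
\int_0^L(\alpha q)(c(s))\,ds=\int_0^{t(L)}q(\gamma,\dot\gamma)\,dt\le(\beta^++\eta)\int_0^L\alpha(c(s))\,ds+C_\eta .
\]
Integrating over the curves gives $L\int q\,d\mu\le(\beta^++\eta)L+C_\eta\int d\varrho$. Let $L\to\infty$ and then $\eta\to0$, to obtain $\int q\,d\mu\le\beta^+$. In the same way $\int q\,d\mu\ge\beta^-$. In view of \eqref{quantum}, choosing sequences that realize $\Lambda^\pm$ proves $\beta^-\le\Lambda^-\le\Lambda^+\le\beta^+$.
\end{proof}

\begin{proof}[Equality under finite order contact]
We first check that trajectories are generalized bicharacteristics. In the collar, $(y,\xi')$ obeys the tangential geodesic equations, and
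\[
\dot r^2=p(r,y,\xi'),\qquad\ddot r=K+m,\qquad\tfrac d{dt}\dot r^2=2K\dot r,
\]
where $K=\frac12\partial_rp$ is Lipschitz in $t$. A boundary contact with $p>0$ is thus an isolated ordinary reflection. Consider a contact at time $t_0$ with $p=0$. If $K(t_0)>0$, then $r$ is strictly convex, and $\gamma$ is a geodesic near $t_0$. If $K(t_0)=0$, then $\dot r=O(|t-t_0|^2)$. If $K(t_0)<0$, then $e=\dot r^2-2Kr\ge0$ satisfies $|\dot e|\le Ce$, so $e=0$ and $\gamma$ glides. These are the defining properties in \cite[Section 24.3]{Ho}. So trajectories are determined by their initial data, and by compactness each is a limit of regular ones.

Let $\Lambda>\Lambda^+$. By \eqref{quantum} and \eqref{grad} there are $\eps>0$ and $\lambda_0>1$ such that the Hermitian form $Q_X(u)-\Lambda\|\nabla u\|^2$ is nonpositive on $\mathcal C(1/\lambda,\eps)$ for all $\lambda\ge\lambda_0$. Choose a Schwartz function $\phi$ with $\int|\phi|^2=1$ and $\supp\hat\phi\subset[-\eps,\eps]$.

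Let $w_k$ be Gaussian beams along a regular trajectory $\gamma$. The Fourier transform of $\phi(t)w_k(t)$ at frequency $\pm\lambda$, $\lambda\ge\lambda_0$, lies in $\mathcal C(1/\lambda,\eps)$. Lower frequencies involve finitely many eigenfunctions, and their contribution tends to zero. By Plancherel's theorem
\[
\int|\phi(t)|^2\big(Q_X(w_k(t))-\Lambda\|\nabla w_k(t)\|^2\big)dt\le o(1),
\]
and hence $\int|\phi|^2q(\gamma,\dot\gamma)\,dt\le\Lambda$. Averaging over time translates of $\gamma$ gives
$\int_0^Tq(\gamma,\dot\gamma)\,dt\le\Lambda T+C_\phi$. This passes to limits of regular trajectories, so $\beta^+\le\Lambda$ by \eqref{classical}. Thus $\beta^+=\Lambda^+$. The proof that $\beta^-=\Lambda^-$ is the same with the inequalities reversed.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{gcc}]
It suffices to show that $\beta^-=0$ exactly when some complete trajectory has $\int\zeta(\gamma)^2dm=0$. One direction is clear. If $\beta^-=0$, then by subdividing long trajectories we find segments whose lengths tend to infinity and on which $\int\zeta^2dm\to0$. Centre them at $t=0$ and pass to a limit.
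\end{proof}

\section{Inclusion bound}\label{sec:incl}

\begin{proof}[Proof of Theorem~\ref{incl}]
Testing $\Delta-E$ on $\phi(x)e^{ix_1/h}$, with a fixed $\phi\in C_c^\infty(\Omega)$, shows that $hd\le C$. So $\vartheta\le C$. If $d=0$ there is nothing to prove, so let $d>0$. For $v\in\cD$ and $f=h(\Delta-E)v$, Theorem~\ref{ext}, \eqref{tataru} and Proposition~\ref{quasi} give
\begin{equation}\label{W}
\frac2R\|v\|^2-C\mathcal E\le\|W(P)v\|_\partial^2\le\frac2\rho\|v\|^2+C\mathcal E,
\end{equation}
where now $\mathcal E=\|f\|N_h(v)+(\eps+h^{1/3})N_h(v)^2$.

Let $u$ solve $(\Delta-E)u=0$ with $\|u\|=1$, and let $v\in\cD$ solve $(\Delta-E)v=u$. Then $\|v\|\le1/d$ and $\|f\|=h$, so $\mathcal E\le C\vartheta d^{-2}$. By Green's formula and \eqref{W},
\[
1=|\ang{d_nu,v}_\partial|^2\le t[u]^2\|W(P)v\|_\partial^2\le t[u]^2\Big(\frac2\rho+C\vartheta\Big)d^{-2}.
\]
This is the upper bound.

For the lower bound choose $j$ with $|E-E_j|=d$, and solve $(\Delta-E)u=0$ with $d_nu=W(P)^2u_j$. Green's formula gives $d\,|\ang{u,u_j}|=\|W(P)u_j\|_\partial^2$. Hence $t[u]\,\|W(P)u_j\|_\partial\le d$. By \eqref{W} with $v=u_j$, for which $\|f\|=hd$, we have $\|W(P)u_j\|_\partial^2\ge2/R-C\vartheta$.
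\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Sharpness of Theorem~\ref{ext}}
Let $\Omega=\{1<|x|<2\}\subset\RR^2$, with polar coordinates $(r,\theta)$, and let $k$ be a large integer. For $\lambda=k-\frac32k^{1/3}$, the function
\[
\phi(r)\exp\Big(ik\theta+i\int_{3/2}^r\sqrt{\lambda^2-k^2/s^2}\,ds\Big),\qquad\phi\in C_c^\infty((\tfrac54,\tfrac74)),
\]
solves $(\Delta-\lambda^2)u=O(k)$. So in the angular sector $e^{ik\theta}$ there is a Neumann eigenvalue $\lambda_k^2$ with $k-2k^{1/3}\le\lambda_k\le k-k^{1/3}$. Its eigenfunction is $u=e^{ik\theta}y(r)$, where
\[
y(r)=Y_k'(\lambda_k)J_k(\lambda_kr)-J_k'(\lambda_k)Y_k(\lambda_kr),\qquad y(1)=\frac2{\pi\lambda_k}.
\]
For $|x-k|\le2k^{1/3}$, the functions $J_k,Y_k$ are $O(k^{-1/3})$ and their derivatives are $O(k^{-2/3})$. For $x>k$ we have $J_k^2+Y_k^2\le C(x^2-k^2)^{-1/2}$; see \cite[Chapters 8, 13]{Wa}. Hence $\|u\|^2\le Ck^{-7/3}$.

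With $h=1/\lambda_k$, the operator $P_-$ acts on the inner circle as multiplication by $k^2/\lambda_k^2-1\ge k^{-2/3}$. Therefore
\[
\frac{\|P_-^{1/2}u\|_\partial^2}{\|u\|^2}\ge c\,k^{-2/3}\,k^{-2}\,k^{7/3}\ge c\,h^{1/3}.
\]
This completes the proof of Theorem~\ref{ext}.

\subsection{Failure of \eqref{question} at low frequency}
Let $\Omega\subset\RR^2$ be a smooth simply connected dumbbell, symmetric under $x_1\mapsto-x_1$, made of two unit discs joined by a neck of length one and width $w$. Its perimeter $L$ can be kept bounded as $w\to0$. An odd function equal to $\pm1$ on the discs and linear in the neck has Rayleigh quotient $O(w)$. So for small $w$ there is an odd Neumann eigenfunction $u$ with eigenvalue $0<E<(2\pi/L)^2$. Its boundary values have mean zero, and the first nonzero eigenvalue of $\Delta_\pO$ is $(2\pi/L)^2$. With $h=E^{-1/2}$ it follows that $P_+^{1/2}u=0$.

\end{document}
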